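\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\vep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\ol}{\overline}
\newcommand{\sD}{\mathring{\Delta}}
\newcommand{\sW}{\mathring{W}}
\newcommand{\sI}{\mathring{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cP}{\boldsymbol{\mathcal{P}}}
\newcommand{\vPhi}{\varPhi}
\newcommand{\bs}{\boldsymbol{s}}

\begin{document}

\title[Infinite biconvex sets by separation]
{A short proof of the parametrization of \\
infinite biconvex sets in affine root systems}
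\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent
{\bf Abstract.}
For an untwisted affine Lie algebra, K.~Ito matched the infinite real
biconvex sets of positive roots with the classes of infinite reduced
words of the Weyl group. He also parametrized both sets and found the
orbits of the Weyl group on them. We derive all of this from one
separation lemma. A real biconvex set determines a closed half of the
root system, and no sum of roots in this half vanishes. Hence every
subset of the half which is bounded below is positive on some alcove.
The lemma is proved in full, and only textbook facts on root systems
and alcoves are quoted.

\noindent
{\bf Mathematics Subject Classifications (2020).}
20F55, 17B22, 17B67.

\noindent
{\bf Key Words.}
biconvex set, infinite reduced word, affine root system, alcove,
separating hyperplane.
\end{quotation}

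\section{Introduction}

Let $\mathfrak g$ be an untwisted affine Lie algebra, with root system
$\De=\De_+\amalg\De_-$ and Weyl group $W$. A set $B\subset\De_+$ is
{\it biconvex\/} if, for all $\be,\ga\in\De_+$ with $\be+\ga\in\De_+$,

\smallskip
C(i)\quad $\be,\ga\in B$ implies $\be+\ga\in B$;

C(ii)\quad $\be,\ga\notin B$ implies $\be+\ga\notin B$.
\smallskip

\noindent
It is {\it real\/} if it contains no imaginary root. An {\it infinite
reduced word\/} is an infinite sequence of simple reflections all of
whose initial segments are reduced. The inversion sets of these
segments increase to an infinite real biconvex set. K.~Ito \cite{I}
proved that every infinite real biconvex set arises in this way, and
he listed all such sets. Our aim is a short proof of his theorem.

The theorem is the basis of the classification of convex orders on
$\De_+$ \cite{I2}. These orders govern the bases of
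Poincar\'e--Birkhoff--Witt type for quantum affine algebras
\cite{Be,Mc} and the Lusztig data of affine Mirkovi\'c--Vilonen
polytopes \cite{BKT}. The proof in \cite{I} first treats the behaviour
of $B$ at infinity, using the classification of parabolic subsets of a
finite root system. It then treats the remaining finite part of $B$ by
applying Papi's theorem on finite biconvex sets \cite{P} to an affine
subsystem. Finally it reaches the words by moving Beck's periodic words
\cite{Be} under $W$, with explicit formulas for this action.

Dyer (unpublished) and Barkley--Speyer \cite{BS} classified the larger
family of biclosed sets of real roots, again starting from the
behaviour at infinity. Wang \cite{W1,W2} used Dyer's classification to
decide which biclosed sets come from infinite words. In these
approaches the classification comes first. Separation by hyperplanes,
where it is discussed as in \cite{BS}, is a consequence.

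We argue in the opposite order. Replace $B$ by
$P=(\De_+\setminus B)\amalg(-B)$. A few lines show that no sum of
elements of $P$ is zero, so every finite subset of $P$ is positive on
some alcove. This fact produces the infinite reduced word at once,
before anything has been classified. It also produces the parameters
of $B$. The action of $W$ becomes the ordinary action on subsets of
$\De$, so the commutative diagram and the orbits follow immediately.
We need no classification of parabolic or biclosed subsets, no
characterization of finite biconvex sets, no translations, and no
manipulation of words other than concatenation.

Several ingredients are known. The argument with a shortest vanishing
sum is classical for finite root systems \cite[Ch.~VI, \S1.7]{Bo}.
McNamara \cite[\S3]{Mc} used it, with the same passage from real to
integer coefficients, to separate the initial and final segments of a
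convex order in symmetric affine type. That is the closest precedent
for our Lemma~\ref{sep}. For infinite words he relies on the earlier
results of Cellini--Papi and Ito. The passage from $B$ to $P$ appears
for biclosed sets in \cite{W2,BS}. The sets $P$ are closed partitions
of $\De$, which Jakobsen--Kac \cite{JK} and Futorny \cite{F} classified
up to conjugacy; see \cite{DFG} for their description by linear forms.
What we add is the deduction of the whole theorem from the separation
lemma.

Section~2 fixes notation and lists the facts we quote. Section~3
contains the definitions and the lemma. The parametrization is obtained
in Section~4, and Section~5 completes the proof of the following
statement. In it, $\fB^\infty$ is the set of infinite real biconvex
sets, $W^\infty$ is the set of classes of infinite reduced words, and
$\vPhi^\infty$ sends a class to its inversion set.

\begin{mthm}[Ito]
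For every untwisted affine Lie algebra $\mathfrak g$, the three maps
\[
 \cP\xrightarrow{\ \chi\ }W^\infty,\qquad
 W^\infty\xrightarrow{\ \vPhi^\infty\ }\fB^\infty,\qquad
 \cP\xrightarrow{\ \nabla\ }\fB^\infty
\]
are bijections, and $\nabla=\vPhi^\infty\circ\chi$. Here $\cP$ and
$\nabla$ are given in Definition~\ref{par} in terms of the underlying
finite root system, and $\chi$ is given in Definition~\ref{chi}. The
group $W$ has finitely many orbits on $W^\infty$, one for each proper
subset of the set of finite simple roots.
\end{mthm}

We prove the stronger form \cite[Theorem 7.4]{I}, which covers the
possibly reducible subsystems $\De_J$ and gives a formula for the
action. The surjectivity of $\vPhi^\infty$ is also contained in the
work of Cellini and Papi \cite{CP}, which we do not use.

\section{Notation and classical facts}

Let $\sD$ be the finite root system underlying $\mathfrak g$. It spans
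a Euclidean space $(E,(\cdot\,|\,\cdot))$, and has simple roots
$\al_i$ $(i\in\sI)$ and Weyl group $\sW$. Then
\[
 \De=\{\,m\de+\vep\mid m\in\Z,\ \vep\in\sD\cup\{0\}\,\}\setminus\{0\}
 \subset\R\de\oplus E .
\]
For $\be=m\de+\vep$ we write $\ol\be=\vep$. The root $\be$ is real if
$\vep\neq0$. It is positive if $m>0$, or if $m=0$ and $\vep\in\sD_+$.
A {\it string\/} is a set $\vep+\Z\de$ with $\vep\in\sD$. A set of
roots is {\it bounded below\/} if the coefficients $m$ of its elements
are bounded below.

We view $\be$ as the affine function $\be(\xi)=m+(\vep\,|\,\xi)$ on
$E$, so that $\de$ is the constant $1$. The group $W$ acts faithfully
on $E$ as the affine Weyl group, with $(x\be)(x\xi)=\be(\xi)$
\cite[Ch.~6]{K}. If $\ol x\in\sW$ is the linear part of $x\in W$, then
$\ol{x\be}=\ol x\,\ol\be$ and $x\de=\de$. In particular $W$ permutes
the strings. A point of $E$ is {\it regular\/} if no root vanishes
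there. Regular points are dense.

For $J\subset\sI$, let $\sD_J$ be the subsystem with simple roots
$\al_j$ $(j\in J)$, and let $\sW_J$ be its Weyl group. Put
\[
 \De_J=\{\,\be\in\De\mid\ol\be\in\sD_J\cup\{0\}\,\},\qquad
 \De_{J\pm}=\De_J\cap\De_\pm,\qquad \sD_{J\pm}=\sD_J\cap\De_\pm .
\]
Let $S_J$ consist of the reflections in the roots $\al_j$ $(j\in J)$
and $\de-\theta$, where $\theta$ runs over the highest roots of the
components of $\sD_J$. The group $W_J$ generated by $S_J$ is the affine
Weyl group of $\sD_J$. It stabilizes $\De_J$, its linear parts form
$\sW_J$, and it contains $\sW_J$ and every $W_K$ with $K\subset J$. In
particular $W_\emptyset=\{1\}$. The inversion set of $y\in W_J$ is
\[
 \vPhi_J(y)=\De_{J+}\setminus y\De_{J+}=\De_{J+}\cap y\De_{J-}.
\]
It consists of real roots. When $J=\sI$ we omit the index $J$.

We quote the following facts from \cite[Ch.~V, \S3; Ch.~VI, \S\S1--2]{Bo}
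and \cite[Ch.~1, Ch.~4]{H}. For reducible $\sD_J$ they follow by taking
the product over the components.

\begin{itemize}
\item[(F1)] If $\vep,\eta\in\sD_J$ and $(\vep\,|\,\eta)<0$, then
$\vep+\eta\in\sD_J\cup\{0\}$.

\item[(F2)] $W_J$ is simply transitive on its alcoves, and $\sW_J$ on
its chambers. That is, as $\xi$ runs over the regular points, the sets
$\{\be\in\De_J\mid\be(\xi)>0\}$ are exactly the sets $y\De_{J+}$ with
$y\in W_J$, and $y\De_{J+}$ determines $y$. The same holds with
$\sD_J$ and $\sW_J$ in place of $\De_J$ and $W_J$.

\item[(F3)] $(W_J,S_J)$ is a Coxeter system, and its length function
$\ell_J$ counts separating walls. That is, $\ell_J(y^{-1}z)$ is the
cardinality of the symmetric difference of $\vPhi_J(y)$ and
$\vPhi_J(z)$.

\item[(F4)] For $K\subset J$, put
$\sW_J^K=\{u\in\sW_J\mid u\al_k\in\sD_+\text{ for all }k\in K\}$. Each
$w\in\sW_J$ has a unique factorization $w=w^Kw_K$ with $w^K\in\sW_J^K$
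and $w_K\in\sW_K$.
\end{itemize}

By (F3) we have $\sharp\vPhi_J(z)=\ell_J(z)$ and
\begin{equation}\label{weak}
 \vPhi_J(y)\subset\vPhi_J(z)\iff
 \ell_J(y^{-1}z)=\ell_J(z)-\ell_J(y).
\end{equation}
An element $u\in\sW_J^K$ maps $\sD_{K+}$ into $\sD_+$ and fixes $\de$,
so
\begin{equation}\label{sign}
 u\De_{K\pm}=u\De_K\cap\De_\pm .
\end{equation}

\section{Definitions and the separation lemma}

From now on $J$ is a fixed non-empty subset of $\sI$, and all roots and
strings are taken in $\De_J$. Biconvexity refers to C(i) and C(ii) with
$\De_{J+}$ in place of $\De_+$. We write $\fB_J^\infty$ for the set of
infinite real biconvex subsets of $\De_{J+}$.

\begin{defn}[\cite{I}]\label{words}
For a sequence $\bs=(\bs(p))_{p\geq1}$ in $S_J$, put
$z_{\bs}(p)=\bs(1)\cdots\bs(p)$. The sequence is an {\it infinite
reduced word\/} if $\ell_J(z_{\bs}(p))=p$ for every $p$. Its inversion
set is then
\[
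 \vPhi_J^\infty(\bs)=\bigcup_{p\geq1}\vPhi_J(z_{\bs}(p)).
\]
Two infinite reduced words $\bs,\bs'$ are {\it equivalent\/} if for
each $p$ there is $q\geq p$ with
$\ell_J(z_{\bs}(p)^{-1}z_{\bs'}(q))=q-p$, and the same holds with $\bs$
and $\bs'$ exchanged. The set of classes $[\bs]$ is $W_J^\infty$. For
$x\in W_J$, the class $x.[\bs]$ is the one with inversion set
\begin{equation}\label{act}
 \{\,\be\in\De_{J+}\mid
 (xz_{\bs}(p))^{-1}\be\in\De_-\text{ for all large }p\,\}.
\end{equation}
\end{defn}

By \eqref{weak}, the sets $\vPhi_J(z_{\bs}(p))$ increase strictly with
$p$, and two words are equivalent exactly when their inversion sets are
equal. So $\vPhi_J^\infty$ is a well-defined injection on $W_J^\infty$.
That $x.[\bs]$ exists, and that this is an action, will be shown in
Proposition~\ref{bij}.

\begin{defn}\label{pos}
A set $P\subset\De_J$ is a {\it positive system\/} if
\begin{itemize}
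\item[(P1)] $\De_J=P\amalg(-P)$;
\item[(P2)] $m\de\in P$ for all $m\geq1$;
\item[(P3)] $\be,\ga\in P$ and $\be+\ga\in\De_J$ imply $\be+\ga\in P$.
\end{itemize}
For such a set we put $B(P)=\De_{J+}\setminus P=\De_{J+}\cap(-P)$.
\end{defn}

Given (P1), condition (P3) says that no three elements of $P$, distinct
or not, have sum zero. The set $\De_{J+}$ is a positive system, and
$W_J$ permutes the positive systems. By (P2) and (P3), a positive
system meets each string in the empty set, the whole string, or a
half-line $\be+\Z_{\geq0}\de$.

\begin{lem}\label{dict}
The map $P\mapsto B(P)$ is a bijection from the positive systems onto
the real biconvex sets. The set $B(P)$ is infinite if and only if $P$
contains a string.
\end{lem}

\begin{proof}
The formula $P=(\De_{J+}\setminus B)\amalg(-B)$ matches the sets $P$
satisfying (P1) and (P2) with the sets $B$ of positive real roots.
Three roots with sum zero cannot all have the same sign. Such a triple
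in $P$ with two negative terms is the same thing as a violation of
C(i), and one with two positive terms is the same thing as a violation
of C(ii). Finally, there are only finitely many strings, so
$-B(P)=P\cap\De_-$ is infinite exactly when $P$ contains one of them.
\end{proof}

\begin{lem}[Separation]\label{sep}
Let $P$ be a positive system.
\begin{itemize}
\item[(1)] A root which is a sum of elements of $P$ belongs to $P$.
\item[(2)] If $F\subset P$ is bounded below, then there is a regular
point $\xi$ with $\be(\xi)>0$ for all $\be\in F$.
\end{itemize}
\end{lem}

\begin{proof}
We claim that no non-empty sum of elements of $P$ is zero. Suppose
that $\be_1+\dots+\be_n=0$ with $\be_i\in P$ and $n\geq1$ minimal. The
imaginary roots in $P$ are positive multiples of $\de$, so some term is
real, say $\be_1$. Since $\sum_i(\ol\be_1\,|\,\ol\be_i)=0$ and the
first summand is positive, another summand is negative, say
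$(\ol\be_1\,|\,\ol\be_2)<0$. By (F1),
$\be_1+\be_2\in\De_J\cup\{0\}$. This sum is non-zero by (P1), so it
lies in $P$ by (P3). Merging the two terms gives a shorter vanishing
sum, a contradiction.

(1) If such a root $\ga$ were not in $P$, then adding $-\ga\in P$ to
the sum would contradict the claim.

(2) Let $F_0\subset P$ be the finite set consisting of $\de$ and the
lowest element of $F$ in each string that meets $F$. Roots have integer
coordinates in the basis $\de,\al_i$ $(i\in\sI)$, so the rational
linear relations among finitely many roots are dense in the real ones.
A relation with positive real coefficients among some elements of $F_0$
would therefore give one with positive integer coefficients, which the
claim excludes. Thus $0$ is outside the convex hull of $F_0$, and some
linear form $f$ on $\R\de\oplus E$ is positive on $F_0$. Scale it so
that $f(\de)=1$. Then $f$ is evaluation at a point $\xi\in E$. As $F_0$
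is finite, we may move $\xi$ slightly to make it regular. Since
$F\subset F_0+\Z_{\geq0}\de$, all of $F$ is positive at $\xi$.
\end{proof}

\section{A parametrization of real biconvex sets}

\begin{defn}[\cite{I}]\label{par}
Let $\widetilde{\cP}_J$ be the set of triples $(K,u,y)$ with
$K\subset J$, $u\in\sW_J^K$ and $y\in W_K$. Let $\cP_J$ be the subset
on which $K\neq J$. Put
\begin{align*}
 \De_J^K(u,-)&=\{\,\be\in\De_{J+}\mid
 \ol\be\in u(\sD_{J-}\setminus\sD_K)\,\},\\
 \nabla_J(K,u,y)&=\De_J^K(u,-)\amalg u\vPhi_K(y).
\end{align*}
\end{defn}

For $K\subset J$ and $\be\in\De_J$, let $h_K(\be)$ be the sum of the
coefficients in $\ol\be$ of the $\al_j$ with $j\in J\setminus K$. Put
\[
 U_K=\{\,\be\in\De_J\mid h_K(\be)>0\,\},\qquad
 P_K=U_K\amalg\De_{K+}.
\]
Then $U_K$ is a union of strings, and
$\De_J=U_K\amalg\De_K\amalg(-U_K)$. The set $P_K$ is a positive system.
Indeed, $h_K\geq0$ on $P_K$, so three of its elements with sum zero
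would all lie in $\De_{K+}$, which is impossible.

If $g\in W_J$ and $\ol g\in\sW_K$, then $g$ preserves $h_K$. Hence it
stabilizes $U_K$ and $\De_K$, and
\begin{equation}\label{stab}
 gP_K=U_K\amalg g\De_{K+}.
\end{equation}
This applies in particular to $g\in W_K$. For
$(K,u,y)\in\widetilde{\cP}_J$, equations \eqref{stab} and \eqref{sign}
give
\begin{equation}\label{nabla}
 B(uyP_K)=\bigl(\De_{J+}\cap(-uU_K)\bigr)\amalg
 u(\De_{K+}\cap y\De_{K-})=\nabla_J(K,u,y).
\end{equation}

\begin{thm}\label{normal}
Every positive system equals $uyP_K$ for exactly one
$(K,u,y)\in\widetilde{\cP}_J$. Consequently $\nabla_J$ maps
$\widetilde{\cP}_J$ bijectively onto the set of real biconvex sets, and
maps $\cP_J$ bijectively onto $\fB_J^\infty$.
\end{thm}

\begin{proof}
{\it Existence.} Let $P$ be a positive system. By Lemma~\ref{sep}(2),
$P\cap\sD_J$ is positive at a regular point. By (P1) and (F2), it
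therefore equals $w\sD_{J+}$ for some $w\in\sW_J$. The positive system
$Q=w^{-1}P$ contains $\al_j$ for all $j\in J$. Put
\[
 K=\{\,k\in J\mid\al_k+\Z\de\not\subset Q\,\}.
\]
Each element of $U_K$ is obtained from a root $m\de+\al_j$ with
$j\in J\setminus K$ by adding roots $\al_i$ with $i\in J$. Hence
$U_K\subset Q$ by Lemma~\ref{sep}(1).

For $k\in K$, both strings $\pm\al_k+\Z\de$ meet $Q$. Every
$\vep\in\sD_K$ is a sum of roots $\pm\al_k$ with $k\in K$, so
$\vep+\Z\de$ meets $Q$ by Lemma~\ref{sep}(1). The same is true of
$-\vep+\Z\de$, so $\vep+\Z\de\not\subset Q$. Thus $Q\cap\De_K$ is
bounded below. By Lemma~\ref{sep}(2), (P1) and (F2), it equals
$y'\De_{K+}$ for some $y'\in W_K$. So $Q=U_K\amalg y'\De_{K+}=y'P_K$,
and (F4) gives $P=w^K(w_Ky')P_K$ with $w_Ky'\in W_K$.

{\it Uniqueness.} Let $P=uyP_K=uU_K\amalg uy\De_{K+}$. The set
$uy\De_{K+}$ contains no string, so $uU_K$ is the union of the strings
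contained in $P$. Hence $P$ determines, in turn, the sets
\[
 uU_K,\qquad u\De_K=\De_J\setminus(\pm uU_K),\qquad
 u\De_{K+}=u\De_K\cap\De_+,\qquad uP_K\cap\sD_J=u\sD_{J+}.
\]
By (F2) it determines $u$. It then determines $U_K$, hence $K$, and
finally $y\De_{K+}=u^{-1}P\cap\De_K$, hence $y$.

We have also seen that $uyP_K$ contains a string exactly when
$U_K\neq\emptyset$, that is, when $K\neq J$. The assertions on
$\nabla_J$ now follow from \eqref{nabla} and Lemma~\ref{dict}.
\end{proof}

\section{Main theorem}

The next proposition does not depend on Section~4.

\begin{prop}\label{bij}
{\rm(1)} The map $\vPhi_J^\infty$ is a bijection from $W_J^\infty$ onto
$\fB_J^\infty$.

{\rm(2)} Formula \eqref{act} defines a left action of $W_J$ on
$W_J^\infty$. If $\vPhi_J^\infty(Z)=B(P)$ for a positive system $P$,
then $\vPhi_J^\infty(x.Z)=B(xP)$ for all $x\in W_J$.
\end{prop}

\begin{proof}
(1) Let $\bs$ be an infinite reduced word. The sets
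$\vPhi_J(z_{\bs}(p))$ increase, so each root lies in
$z_{\bs}(p)\De_{J+}$ either for all large $p$ or for no large $p$. Let
$P_{\bs}$ be the set of roots of the first kind. It inherits
(P1)--(P3) from the positive systems $z_{\bs}(p)\De_{J+}$, and
$B(P_{\bs})=\vPhi_J^\infty(\bs)$. So $\vPhi_J^\infty$ takes values in
$\fB_J^\infty$. We already know that it is injective.

Let $B\in\fB_J^\infty$, and let $F\subset B$ be finite. The set
$(\De_{J+}\setminus B)\cup(-F)$ is bounded below and lies in the
positive system corresponding to $B$. By Lemma~\ref{sep}(2) and (F2),
it lies in $z\De_{J+}$ for some $z\in W_J$. This says that
\[
 F\subset\vPhi_J(z)\subset B .
\]
Enumerate $B=\{\ga_1,\ga_2,\dots\}$. Put $z_0=1$, and choose
$z_n\in W_J$ successively with
\[
 \vPhi_J(z_{n-1})\cup\{\ga_n\}\subset\vPhi_J(z_n)\subset B .
\]
Concatenate reduced expressions of the elements $z_{n-1}^{-1}z_n$. By
\eqref{weak}, the first $n$ blocks form a reduced expression of $z_n$.
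The result is an infinite reduced word with inversion set $B$.

(2) If $Z=[\bs]$, then $P=P_{\bs}$ by Lemma~\ref{dict}, and the set
\eqref{act} is $B(xP)$. Since $P$ contains a string, so does $xP$, and
therefore $B(xP)\in\fB_J^\infty$. By (1) there is a unique class $x.Z$
with this inversion set. It depends only on $x$ and $P$. This defines
a left action because $P\mapsto xP$ does.
\end{proof}

\begin{defn}[\cite{I}]\label{chi}
For $K\subsetneq J$, let $Z_J^K\in W_J^\infty$ be the class with
inversion set $\De_J^K(1,-)=B(P_K)$. Define
$\chi_J\colon\cP_J\to W_J^\infty$ by $\chi_J(K,u,y)=uy.Z_J^K$.
\end{defn}

The Main Theorem is the case $J=\sI$ of the following result.

\begin{thm}\label{main}
Let $J$ be any non-empty subset of $\sI$.

{\rm(1)} Let $K\subsetneq J$ and $x\in W_J$, and put
$u=\ol x^{\,K}$. There is a unique $z_x\in W_K$ with
$\vPhi_K(z_x)=\vPhi_J(u^{-1}x)\cap\De_{K+}$, and
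\[
 \vPhi_J^\infty(x.Z_J^K)=\nabla_J(K,u,z_x).
\]

{\rm(2)} The maps $\nabla_J\colon\cP_J\to\fB_J^\infty$,
$\vPhi_J^\infty$ and $\chi_J$ are bijective, and
$\nabla_J=\vPhi_J^\infty\circ\chi_J$.

{\rm(3)} The decomposition of $W_J^\infty$ into orbits is
\[
 W_J^\infty=\coprod_{K\subsetneq J}W_J.Z_J^K .
\]
\end{thm}

\begin{proof}
(1) The element $g=u^{-1}x$ has linear part in $\sW_K$, so it
stabilizes $\De_K$. Thus $g\De_{K+}=g\De_{J+}\cap\De_K$. By (F2),
applied first to $J$ and then to $K$, this set is $z_x\De_{K+}$ for a
unique $z_x\in W_K$. Taking complements in $\De_{K+}$, we see from (P1)
that this property of $z_x$ is equivalent to the one in the statement.
By \eqref{stab} we have $gP_K=z_xP_K$, so $xP_K=uz_xP_K$. The formula
follows from Proposition~\ref{bij}(2) and \eqref{nabla}.

(2) By Proposition~\ref{bij}(2) and \eqref{nabla},
\[
 \vPhi_J^\infty(uy.Z_J^K)=B(uyP_K)=\nabla_J(K,u,y).
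\]
The maps $\nabla_J$ and $\vPhi_J^\infty$ are bijective by
Theorem~\ref{normal} and Proposition~\ref{bij}(1). Hence so is
$\chi_J$.

(3) By (1) and (2), the orbit of $Z_J^K$ is the image under the
bijection $\chi_J$ of the set of triples with first entry $K$.
\end{proof}

\noindent
{\it Remarks.}
(1) Papi's theorem that the finite real biconvex sets are the inversion
sets $\vPhi_J(y)$ is the case $K=J$ of Theorem~\ref{normal}. For these
root systems it is thus a consequence of the proof and not an input.

(2) Beck's periodic words, in the form of \cite[Proposition 7.1]{I},
are also easily recovered. Choose $\lambda$ in the coroot lattice of
$\sD_J$ with $(\al_k\,|\,\lambda)=0$ for $k\in K$ and
$(\al_j\,|\,\lambda)>0$ for $j\in J\setminus K$. Let $t\in W_J$ be the
translation by $\lambda$, and let $\xi$ be a point at which all of
$\De_{J+}$ is positive. The sets
\[
 \vPhi_J(t^p)=\{\,\be\in\De_{J+}\mid
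 \be(\xi)+p(\ol\be\,|\,\lambda)<0\,\}
\]
increase to $\De_J^K(1,-)$. By \eqref{weak}, repeating a reduced
expression of $t$ indefinitely gives an infinite reduced word in the
class $Z_J^K$.

\end{document}
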